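# Global solutions of the Ionescu–Pusateri capillary wave model for rough, weakly localized data, including data of infinite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionescu and Pusateri proved global regularity for a quasilinear model of two-dimensional capillary waves when $u_0\in H^{10}$ and $x\partial_xu_0\in H^2$ are small and satisfy an additional low-frequency condition. We remove that condition and show that smallness of $\|u_0\|_{H^s}+\|x\partial_xu_0\|_{L^2}$ suffices for any $s>3/2$. For smoother data we allow any order of localization $\gamma>1/2$ together with any order of low-frequency growth $\sigma<1/4$, so the energy may be infinite. Both thresholds are sharp for $t^{-1/2}$ decay. We also prove modified scattering, with a new phase correction that can grow like $t^\sigma$.

## 1. Introduction

Let $\varphi:\mathbb R\to[0,1]$ be even and smooth, supported in $[-8/5,8/5]$ and equal to $1$ on $[-5/4,5/4]$. The letters $A,B,K$ denote dyadic numbers. Put $D=-i\partial_x$, $\varphi_K(\xi)=\varphi(\xi/K)-\varphi(2\xi/K)$, $g_K=P_Kg=\varphi_K(D)g$ and $\langle y\rangle=1+|y|$. The model of [1] is
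$$
Lu=Q(u)u,\qquad L=\partial_t+i\Lambda,\qquad \Lambda=|D|^{3/2},\qquad u(0)=u_0, \tag{1.1}
$$
where
$$
\widehat{Q(g)z}(\xi)=\frac1{2\pi}\int q(\xi-\eta,\eta)\,\widehat{(g+\bar g)}(\xi-\eta)\,\hat z(\eta)\,d\eta,\qquad q(\alpha,\eta)=i|\alpha|^{1/2}\eta\,\chi(\alpha,\eta),
$$
$$
\chi(\alpha,\eta)=\sum_{K\ge2^{-10}}\varphi_K(\eta)\,\varphi(2^{-10}\alpha/K)\,\big(1-\varphi(2^{11}(\alpha+\eta)/K)\big).
$$
The quantity $\|u\|_2^2$ corresponds to the energy of the water wave.

### Previous results

To my knowledge, the best global result for (1.1) is still Theorem 1.1 of Ionescu–Pusateri [1]. It gives global existence, $t^{-1/2}$ decay and modified scattering when
$$
\|u_0\|_{H^{10}}+\|x\partial_xu_0\|_{H^2}+\sup_{A\le1}A^{-1/2+p_1}\big(\|P_Au_0\|_2+\|P_Ax\partial_xu_0\|_2\big)\ll1,\qquad 0<p_1\le10^{-6}. \tag{1.2}
$$
The last term is almost half a derivative stronger than finite energy. It is used in [1] to control the singularity of the normal form at frequency zero.

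The global theorems for the full capillary system have restrictions of the same kind. In terms of $u$, Ifrim–Tataru [3] assume almost one negative derivative in $L^2$, and Ionescu–Pusateri [2] assume almost half of one. Both require about nine positive derivatives and one full scaling derivative. Wan [4] proved local well-posedness of the full system at the regularity corresponding to $u\in H^s$, $s>3/2$.

For gravity waves, where the singularity is weaker, there are global results at low regularity [5] and with infinite energy [6]. For the cubic Schrödinger equation, weights of order $\gamma>1/2$ go back to Hayashi–Naumkin [7].

### New results

The nonlinearity in (1.1) has spectrum in $|\xi|\ge2^{-21}$, so lower frequencies evolve freely. They still act on all the higher ones. Write
$$
u=\ell+U,\qquad \ell(t)=e^{-it\Lambda}\ell_0,\qquad \ell_0=\varphi(2^{50}D)u_0,\qquad a=|D|^{1/2}(\ell+\bar\ell).
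$$
Then (1.1) is equivalent to $LU=Q(u)U$. Let $E_hg(x)=g(e^hx)$ and
$$
\|g\|_Y=\sup_{A\le1}A^\sigma\|g_A\|_2+\|(1-\varphi(D))g\|_2 .
$$
For $t>0$ define $\xi_x$ by $\Lambda'(\xi_x)=x/t$, and put
$$
\Psi(t,x)=\Big(\frac2{3\pi t}\Big)^{1/2}|\xi_x|^{1/4}\,e^{i(t|\xi_x|^{3/2}/2-\pi/4)} .
$$

**Theorem 1.** There is an absolute constant $C_*$ with the following property. Let
$$
\tfrac12<\gamma\le1,\qquad 0\le\sigma<\tfrac14,\qquad \nu=\min\{\tfrac\gamma2-\tfrac14,\ \tfrac14-\sigma\},\qquad \mu:=s\big(1-\tfrac1{2\gamma}\big)-\tfrac34>\frac{C_*\sigma}{\nu}.
$$
Then there are $\epsilon_0,\delta>0$ such that, if $\hat u_0\in L^1$ and
$$
\|u_0\|_Y+\|(1-\varphi(D))u_0\|_{H^s}+\sup_{0<h\le1}h^{-\gamma}\|E_hu_0-u_0\|_Y\le\epsilon\le\epsilon_0, \tag{1.3}
$$
then (1.1) has a unique solution with $U\in C([0,\infty);H^s)$. It satisfies
$$
\|U(t)\|_{H^s}\lesssim\epsilon\langle t\rangle^{C\epsilon^2},\qquad \sum_A(A^{1/2}+A)\|u_A(t)\|_\infty\lesssim\epsilon\langle t\rangle^{-1/2}. \tag{1.4}
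$$
Moreover, there is a function $W$ with $|W(\xi)|\lesssim\epsilon\langle\xi\rangle^{-5/4}$ such that, uniformly in $x$ and $t\ge1$,
$$
U(t,x)=\Psi(t,x)\,W(\xi_x)\,e^{i\vartheta(t,\xi_x)+i\beta(\xi_x)|W(\xi_x)|^2\log t}+O(\epsilon t^{-1/2-\delta}), \tag{1.5}
$$
where
$$
\vartheta(t,\xi)=\xi\chi(0,\xi)\int_0^ta(\tau,\tau\Lambda'(\xi))\,d\tau,\qquad \beta(\xi)=\frac{2(1+\sqrt2)}{3\pi}\,\xi^2\chi(\xi,\xi)\chi(-\xi,2\xi).
$$

Since $\|E_hg-g\|_2\le h\|x\partial_xg\|_2$, the case $\gamma=1$, $\sigma=0$ gives the following.

**Corollary 2.** For every $s>3/2$, the conclusions hold whenever $\|u_0\|_{H^s}+\|x\partial_xu_0\|_{L^2}$ is sufficiently small.

In general, the last term in (1.3) is bounded by $C\|\langle x\rangle^\gamma(u_0,\partial_xu_0)\|_2$, as one sees by splitting at $|x|=1/h$. Hypothesis (1.2) corresponds to $s=10$, $\gamma=1$, $\sigma=-1/2+p_1$, with two further derivatives on the weighted norm.

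**Proposition 3.**

(a) The decay in (1.4) fails for some arbitrarily small smooth data if $\gamma=1/2$, or if $1/4<\sigma<1/2$.

(b) For $0<\sigma<1/4$ there are data covered by Theorem 1 with $W(1)\ne0$ and $\vartheta(t,1)=c_\sigma\epsilon t^\sigma+O(\epsilon)$, where $c_\sigma>0$.

These results concern the model (1.1). The proof uses the free evolution of $\ell$, and no claim is made for the full water wave system. The endpoint $\sigma=1/4$ and the optimal value of $s$ are left open.

### Method

We use normal forms [8], a modified energy as in [9, 1], and testing by wave packets [10]. Three further steps give the improvement.

1. A commutator normal form controls the linearized equation with only $Y$ bounds at low frequency (Section 5). A second normal form for unbalanced cubic terms also appears in [3].
2. We bootstrap a whole family of regularized solutions at once. This reaches fractional $\gamma$ using only the linearized equation, in the spirit of [11, 12].
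3. The wave packets are multiplied by a phase that solves a transport equation driven by $a$. This produces $\vartheta$, an analogue of Dollard's long-range phase [13].

## 2. Preliminaries

Put $\kappa=\nu/C_*$, so that $\kappa\mu>\sigma$. Fix $0<\delta\le\kappa$ with
$$
\sigma+4\delta\le\kappa\mu, \tag{2.1}
$$
and an integer $J\ge20/\kappa$. Note that $s>3/2$ and $s-1\ge\mu$. Constants in $\lesssim$ may depend on all these parameters.

We write $X\lessapprox X'$ if $X\lesssim t^{C\kappa}X'$ with an *absolute* constant $C$, and we use $\tilde O$ in the same sense. Only finitely many such constants $C$ occur. We choose $C_*\ge10$ larger than twice each of them, so that $t^{C\kappa}\le t^{\nu/2}$.

Put $c=2^{-17}$. Then $|\Lambda'(\xi)|\le c/16$ for $|\xi|\le2^{-45}$, and $|\Lambda'(\xi)|\ge16c$ for $|\xi|\ge2^{-26}$. A function is called *high* if its spectrum lies in $|\xi|\ge2^{-50}$. Thus $U$ is high.

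### Linear estimates

Let $n$ be supported in $K/4\le|\xi|\le4K$, with $|\partial^jn|\lesssim K^{-j}$, and let $k(t,x)$ be the kernel of $n(D)e^{-it\Lambda}$. Stationary phase gives
$$
|k|\lesssim t^{-1/2}K^{1/4},\qquad\text{and}\qquad k=\Psi\,n(\xi_x)+O(t^{-3/2})\quad\text{if }K\gtrsim1,\ t\ge1. \tag{2.2}
$$
Integration by parts gives
$$
|k|\lesssim K\langle K|x|+K^{3/2}t\rangle^{-J}\quad\text{if }\ |x|\ge2t\max_{\operatorname{supp}n}|\Lambda'|\ \text{ or }\ |x|\le\tfrac t2\min_{\operatorname{supp}n}|\Lambda'|. \tag{2.3}
$$
With $S=\frac32t\partial_t+x\partial_x$, we also have
$$
x\partial_xe^{it\Lambda}z=e^{it\Lambda}\big(Sz-\tfrac32tLz\big),\qquad K\|xg_K\|_2\lesssim\|P_Kx\partial_xg\|_2+\sum_{K'\sim K}\|g_{K'}\|_2. \tag{2.4}
$$

### Bilinear operators

Write $g^+=g$ and $g^-=\bar g$. Consider operators of the form
$$
\widehat{N(g)z}(\xi)=\frac1{2\pi}\sum_\pm\int n_\pm(\xi-\eta,\eta)\,\widehat{g^\pm}(\xi-\eta)\,\hat z(\eta)\,d\eta .
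$$
We say that $N$ has *type* $(r_1,r_2)$ if the symbols $n_\pm(\alpha,\eta)$ are supported where $|\alpha|\lesssim|\eta|\sim|\alpha+\eta|$ and $|\eta|\gtrsim1$, and
$$
|\partial_\alpha^i\partial_\eta^jn_\pm|\lesssim|\alpha|^{r_1-i}|\eta|^{r_2-j}\quad\text{for all }i,j.
$$
Thus $Q$ has type $(\frac12,1)$.

A multilinear expression in $g_A,g'_B,\dots,z_K$ has *size* $\mathsf S$ if its symbol is $O(\mathsf S)$ and each derivative in an input frequency gains the corresponding factor $A^{-1},B^{-1},\dots,K^{-1}$. Integrating by parts in its kernel bounds such an expression pointwise by
$$
C\,\mathsf S\,g_A^*\,g_B'^{\,*}\cdots z_K^*,\qquad\text{where}\quad g_A^*=\Phi_A*|g_A|,\quad \Phi_A(x)=A\langle Ax\rangle^{-J}.
$$
We use three rules.

**Products.** The expression $N(g_A)z_K$ has size $A^{r_1}K^{r_2}$, and sizes multiply under composition. A composition vanishes unless $A,B,\ldots\lesssim K$, and its output has frequency $\sim K$.

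**Commutators.** The size of $[N(g_A),N'(g'_B)]z_K$ is $(A+B)/K$ times the product of the two sizes. Indeed, its symbol is
$$
n(\alpha,\eta+\alpha')n'(\alpha',\eta)-n(\alpha,\eta)n'(\alpha',\eta+\alpha).
$$
If $A+B\ll K$, apply the mean value theorem in $\eta$. Otherwise the product rule suffices.

**Normal forms.** Let $\Omega_\pm=\Lambda(\alpha+\eta)-\Lambda(\eta)\mp\Lambda(\alpha)$. On the supports above,
$$
|\Omega_\pm|\sim|\alpha||\eta|^{1/2},\qquad|\partial_\alpha^i\partial_\eta^j\Omega_\pm|\lesssim|\alpha|^{1-i}|\eta|^{1/2-j}.
$$
For $|\alpha|\ll|\eta|$ this follows from the mean value theorem. For $|\alpha|\sim|\eta|$ it follows from homogeneity and the strict superadditivity of $y\mapsto y^{3/2}$. Hence the operator $N^\sharp$ with symbols $in_\pm/\Omega_\pm$ has type $(r_1-1,r_2-\frac12)$, and
$$
[L,N^\sharp(g)]=-N(g)+N^\sharp(Lg). \tag{2.5}
$$

Our control norm is
$$
\mathcal A(t)=\sum_AA^{1/2}\|\ell_A\|_\infty+\sum_KK\|U_K\|_\infty .
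$$
If $N$ has type $(\frac12,1)$, $g$ is high and $p\in\{2,\infty\}$, the product rule gives
$$
\begin{gathered}
K^{-1}\|P_KN(u)z\|_p+K^{-1/2}\|P_KN^\sharp(U)z\|_p\lesssim\mathcal A\sum_{K'\sim K}\|z_{K'}\|_p,\\
\|N^\sharp(g)U\|_2+\|N(g)U\|_{H^{-1}}\lesssim\mathcal A\|g\|_2,\qquad\sum_K\|P_KLU\|_\infty\lesssim\mathcal A^2 .
\end{gathered} \tag{2.6}
$$

## 3. The data and the low-frequency wave

For $0\le h\le1$ put $g^h=\int_0^1E_{hy}g\,dy$. Then
$$
hx\partial_xg^h=E_hg-g,\qquad h\partial_hg^h=E_hg-g^h=hx\partial_x\int_0^1yE_{hy}g\,dy. \tag{3.1}
$$
Call $g$ *admissible* if $\hat g\in L^1$ is supported in $|\alpha|\le2^{-47}$ and
$$
\|g\|_Y+\sup_{0<h\le 1}h^{-\gamma}\|E_hg-g\|_Y\lesssim\epsilon.
$$
The commutator $[E_h,\varphi(D/M)]$ is $E_h$ composed with an $O(h)$ multiplier supported in $|\xi|\sim M$. So (1.3) implies that $\ell_0$ is admissible and that $U_0=u_0-\ell_0$ satisfies
$$
\|U_0\|_{H^s}+\sup_{0<h\le1}h^{-\gamma}\|E_hU_0-U_0\|_2\lesssim\epsilon. \tag{3.2}
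$$
Dilations commute with each other, so $\ell_0^h$ and $\int_0^1yE_{hy}\ell_0\,dy$ are also admissible, uniformly in $h$.

**Lemma 4.** Let $g$ be admissible.

(a) We have $\|\langle Ax\rangle^{-1/2}P_Ax\partial_xg\|_2\lesssim\epsilon A^{-\sigma}$ and $\sum_AA^{1/2}\|e^{-it\Lambda}g_A\|_\infty\lesssim\epsilon\langle t\rangle^{-1/2}$.

(b) Let $z=n(D)e^{-it\Lambda}g$, where $|\partial^jn(\alpha)|\lesssim|\alpha|^{1/2-j}$ for $|\alpha|\le2^{-45}$. Then $\|z(t)\|_{H^2}\lesssim\epsilon$. For $T\ge1$, $|V|\ge16c$ and $|y|\le cT$,
$$
\|z(T)\|_{L^2(|x|\ge cT/2)}\lesssim\epsilon T^{\sigma-1/2},\qquad\int_T^{2T}|\partial_xz(t,Vt+y)|\,dt\lesssim\epsilon T^{1/2-\gamma}.
$$

*Proof.* By (2.4) and (3.1), $A\|xP_Ag^h\|_2\lesssim\epsilon A^{-\sigma}h^{\gamma-1}$. Also $\|P_A(g-g^h)\|_2\lesssim\epsilon A^{-\sigma}h^\gamma$. Taking $h=\langle AR\rangle^{-1}$ gives
$$
\|g_A\|_{L^2(|x|\ge R)}\lesssim\epsilon A^{-\sigma}\langle AR\rangle^{-\gamma}. \tag{3.3}
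$$

(a) Since $\gamma>1/2$, (3.3) gives $\|\langle Ax\rangle^{1/2}g_A\|_2\lesssim\epsilon A^{-\sigma}$. The same bound follows for $A^{-1}\partial_xg_A$. The first claim now follows from $P_Ax\partial_xg=x\partial_xg_A+(\xi\varphi_A')(D)g$.

Likewise (3.3) gives $\|g_A\|_1\lesssim\epsilon A^{-1/2-\sigma}$. By (2.2), $A^{1/2}\|e^{-it\Lambda}g_A\|_\infty\lesssim\epsilon t^{-1/2}A^{1/4-\sigma}$, which is summable over $A\le1$. For $t\le1$ use Bernstein's inequality.

(b) The $H^2$ bound is immediate. We claim that
$$
\|z_A(T)\|_{L^2(|x|\ge cT/2)}+A^{-1}\|\partial_xz_A(t,Vt+y)\|_{L^2_t[T,2T]}\lesssim\epsilon A^{1/2-\sigma}\langle AT\rangle^{-\gamma}.
$$
Both terms are norms of linear operators applied to $g_A$, and these operators have norm $O(A^{1/2})$ on $L^2$. For the second term this is Plancherel's theorem in $t$, since $|V-\Lambda'(\alpha)|\ge15c$. This proves the claim when $AT\le1$.

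When $AT>1$, split $g_A$ at $|x|=cT/4$. The outer part is controlled by (3.3). By (2.3), the inner part contributes at most $C\epsilon A^{1-\sigma}(A|x|)^{1/2-J}$ to $|z_A|+A^{-1}|\partial_xz_A|$ when $|x|\ge cT/2$ and $t\le2T$. This proves the claim.

Now sum over $A\le1$, using $\frac12-\sigma<\gamma<\frac32-\sigma$, and apply Cauchy–Schwarz in $t$. ∎

## 4. Energy estimates and the bootstrap

Put $\mathcal L=L-Q(u)$, so that $\mathcal LU=0$.

**Lemma 5.** Let $r\ge0$, and let $u$ be a solution with $\mathcal A$ sufficiently small, depending on $r$. There is a quadratic form $\mathcal E_r(t,z)\sim\|z\|_{H^r}^2$ such that
$$
\Big|\frac d{dt}\mathcal E_r(t,z(t))\Big|\lesssim\mathcal A^2\|z\|_{H^r}^2+\|z\|_{H^r}\|\mathcal Lz\|_{H^r}.
$$

*Proof.* Conjugate by $(1+D^2)^{r/2}$, so that we may work in $L^2$. The operator $Q$ becomes an operator $Q_r$ with symbol $i|\alpha|^{1/2}e(\alpha,\eta)$, where $e$ is a smooth real symbol of order one. Since $u+\bar u$ is real, $\Sigma(u):=Q_r(u)+Q_r(u)^*$ has symbol
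$$
i|\alpha|^{1/2}\big[e(\alpha,\eta)-e(-\alpha,\alpha+\eta)\big].
$$
So $\Sigma$ has type $(\frac32,0)$, and $M=\Sigma^\sharp(u)$ has norm $O(\mathcal A)$ on $L^2$.

Set $\mathcal E_r=\|z\|_2^2+\operatorname{Re}\langle Mz,z\rangle$. By (2.5), its derivative is
$$
\operatorname{Re}\big\langle\big(\Sigma^\sharp(LU)+[M,Q_r(u)]+\Sigma(u)M\big)z,z\big\rangle+O\big(\|z\|_2\|(L-Q_r(u))z\|_2\big).
$$
The operator $\Sigma^\sharp(LU)$ has norm $O(\mathcal A^2)$ by (2.6). The other two, as expressions in $u_A,u_B,z_K$, have size
$$
(AB)^{1/2}(A+B)K^{-1/2}\lesssim AB^{1/2}+A^{1/2}B.
$$
Summing in $A,B$ and using almost orthogonality in $K$, they also have norm $O(\mathcal A^2)$. ∎

**Until Section 8.3 we assume that $U_0\in H^\infty$.** The estimates will use only (3.2) and the admissibility of $\ell_0$.

The equation for $U$ involves $\ell$ only through $a\in C(\mathbb R;H^\infty)$. The type of $\Sigma$ gives
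$$
\tfrac d{dt}\|U\|_{H^r}^2\lesssim_r(\epsilon+\|U\|_{H^3})\|U\|_{H^r}^2 .
$$
The classical energy method therefore gives a local $H^\infty$ solution, which continues as long as its $H^3$ norm is bounded. Applied to difference quotients, the same method gives differentiable dependence on parameters in $U_0$, $a$ and $\chi$.

Let $u^h=\ell^h+U^h$ denote the solution with data $\ell_0^h+U_0^h$, for $0\le h\le1$. Our bootstrap assumption is that all these solutions exist on $[0,T_*]$ and satisfy
$$
\mathcal A(t)\le\epsilon^{2/3}\langle t\rangle^{-1/2}. \tag{4.1}
$$
We will prove that then $\mathcal A(t)\lesssim\epsilon\langle t\rangle^{-1/2}$ for every $h$.

This gives global existence by continuity. Indeed, Lemma 5 with $r=3$ bounds the family in $H^3$, hence in every $H^r$, on $[0,T_*]$. So the family extends beyond $T_*$, and the functions $\mathcal A(t)$ are equicontinuous.

We omit the superscript $h$ when we consider one member of the family. By Lemma 5, for small $\epsilon$,
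$$
\|U(t)\|_{H^s}\lesssim\epsilon\langle t\rangle^\delta. \tag{4.2}
$$

## 5. The linearized equation

For a solution $m$ of $Lm=0$ with spectrum in $|\alpha|\le2^{-47}$, define
$$
\mathcal I[m](t)=\sum_{A,K}A^{-1/2}\min(1,A\langle t\rangle)\,K\,\|m_A^*U_K^*\|_2 .
$$
Since $\|m_A^*\|_\infty\lesssim A^{1/2-\sigma}\|m\|_Y$, we have
$$
\mathcal I[m]\lesssim\|m\|_Y\langle t\rangle^{\sigma+\delta}\sum_KK\|U_K\|_2\lesssim\|m\|_Y\langle t\rangle^{\sigma+2\delta}. \tag{5.1}
$$

**Lemma 6.** Let $N$ have type $(\frac12,1)$.

(a) If $g$ is high, then $G=N^\sharp(g)U$ satisfies
$$
\|G\|_2\lesssim\mathcal A\|g\|_2,\qquad\|\mathcal LG+N(g)U\|_2\lesssim\mathcal A\|Lg\|_{H^{-1}}+\mathcal A^2\|g\|_2 .
$$

(b) If $m$ is as above, there is a function $G$ with
$$
\|G\|_2+\langle t\rangle\|\mathcal LG+N(m)U\|_2\lesssim\|m\|_Y+\mathcal I[m].
$$

*Proof.* For any operator $X$ we have $\mathcal L(XU)=[L,X]U+[X,Q(u)]U$.

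(a) The bound on $G$ is in (2.6). By (2.5),
$$
\mathcal LG+N(g)U=N^\sharp(Lg)U+[N^\sharp(g),Q(u)]U.
$$
The first term is bounded in $L^2$ by $C\sum_{1\lesssim A\lesssim K}(AK)^{1/2}\|Lg\|_{H^{-1}}\|U_K\|_\infty\lesssim\mathcal A\|Lg\|_{H^{-1}}$.

The second term, as an expression in $g_A,u_B,U_K$, has size $A^{-1/2}(BK)^{1/2}(A+B)$. The sum of these sizes over $1\lesssim A\lesssim K$ is $O(K(B^{1/2}+B))$. Place $g_A$ in $L^2$ and the other factors in $L^\infty$.

(b) Define
$$
C_{AB}=[N^\sharp(m_A),Q^\sharp(u_B)],\qquad X_A=N^\sharp(m_A)+\sum_{B>A}C_{AB}.
$$
For $B>A$, the commutator rule shows that $C_{AB}U_K$ has size $A^{-1/2}B^{1/2}$. Hence
$$
|X_AU|\lesssim\sum_KA^{-1/2}K^{1/2}m_A^*U_K^*. \tag{5.2}
$$
Apply (2.5) to both entries of $C_{AB}$. The terms $[N^\sharp(m_A),Q(u_B)]U$ with $B>A$ cancel, and we obtain
$$
\begin{aligned}
\mathcal L(X_AU)+N(m_A)U={}&\sum_{B\le A}[N^\sharp(m_A),Q(u_B)]U-\sum_{B>A}[N(m_A),Q^\sharp(u_B)]U\\
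&+\sum_{B>A}\Big([N^\sharp(m_A),Q^\sharp(P_BLU)]+[C_{AB},Q(u)]\Big)U .
\end{aligned} \tag{5.3}
$$
Both commutators on the first line have size $(ABK)^{1/2}$, with no singularity at $A=0$. Their total $L^2$ norm, summed over $A$, is $O(\mathcal A^2\|m\|_Y)$. By (2.6) and the size of $C_{AB}$, the second line is bounded pointwise by $C\mathcal A^2\sum_KA^{-1/2}Km_A^*U_K^*$.

Take $G=\sum_A(1-\varphi(A\langle t\rangle))X_AU$. Only $A\langle t\rangle\ge1$ occurs, so (5.2) gives $\|G\|_2\lesssim\mathcal I[m]$. The terms (5.3) satisfy the required bound because $\mathcal A^2\le\langle t\rangle^{-1}$. The remaining terms in $\mathcal LG+N(m)U$ are
$$
\sum_A\varphi(A\langle t\rangle)N(m_A)U-\sum_AA\varphi'(A\langle t\rangle)X_AU.
$$
Their $L^2$ norm is $O(\langle t\rangle^{-1}\mathcal I[m])$, by the product rule and (5.2). ∎

Fix $0<h\le1$, and let $(w,m,h')$ be either
$$
(h\partial_hU^h,\ h\partial_h\ell^h,\ 0)\qquad\text{or}\qquad(hSU^h,\ hS\ell^h,\ h).
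$$
The rescaled function $u(\lambda^{3/2}t,\lambda x)$ solves (1.1) with $\chi$ replaced by $\chi(\cdot/\lambda)$. By (3.1), the data $U_0^h(\lambda x)$ and the corresponding coefficient $a$ are $C^1$ in $(h,\lambda)$ with values in $H^\infty$. Differentiating the equation shows that $w\in C_tH^\infty$ is high and satisfies
$$
\mathcal Lw=Q(w)U+Q(m)U+\widetilde Q(h'U)U+\widetilde Q(h'\ell)U. \tag{5.4}
$$
Here $\widetilde Q$ has type $(\frac12,1)$; it is obtained from $Q$ by replacing $\chi$ with $-(\alpha\partial_\alpha+\eta\partial_\eta)\chi$. Moreover $Lm=0$, and (3.1) gives
$$
\|w(0)\|_2+\|m\|_Y\lesssim\epsilon h^\gamma.
$$

By (2.6) and (5.4), $\|Lw\|_{H^{-1}}\lesssim\mathcal A(\|w\|_2+\|m\|_Y+h\|U\|_2)$ and $\|LU\|_{H^{-1}}\lesssim\mathcal A\|U\|_2$. Let $z$ be $w$ plus the four correctors that Lemma 6 gives for the four terms in (5.4). Then
$$
\|z-w\|_2\lesssim\mathcal A\|w\|_2+\mathcal J,\qquad\|\mathcal Lz\|_2\lesssim\mathcal A^2\|w\|_2+\langle t\rangle^{-1}\mathcal J,
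$$
where $\mathcal J=\epsilon h^\gamma+\epsilon h\langle t\rangle^{\sigma+2\delta}+\mathcal I[m]$. Lemma 5 with $r=0$ and Gronwall's inequality give
$$
\|w(t)\|_2\lesssim\langle t\rangle^\delta\Big(\epsilon h^\gamma+\epsilon h\langle t\rangle^{\sigma+2\delta}+\sup_{[0,t]}\mathcal I[m]\Big). \tag{5.5}
$$
In particular, by (5.1),
$$
\|h\partial_hU^h\|_2+\|hSU^h\|_2\lesssim\epsilon h^\gamma\langle t\rangle^{\sigma+3\delta}. \tag{5.6}
$$

## 6. Localization of the profile

From now on $t\ge t_0$, where $t_0$ is a large absolute constant. Define
$$
v=U+Q^\sharp(U)U,\qquad f=e^{it\Lambda}v,\qquad F=e^{it\Lambda}U.
$$
By (2.5) and (2.6),
$$
Lv=Q(\ell)U+Q^\sharp(LU)U+Q^\sharp(U)LU,\qquad\sum_K\|P_K(v-U)\|_\infty\lesssim\mathcal A^2. \tag{6.1}
$$
By (2.6) and (4.1), the normal form is a small perturbation at frequencies $K\le t$. We therefore set $f_{[K]}=f_K$ for $K\le t$ and $f_{[K]}=F_K$ for $K>t$. In both cases
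$$
\|f_{[K]}\|_2\lesssim\epsilon t^\delta K^{-s}.
$$

**Lemma 7.** Suppose that, at time $t$, $\|h\partial_hU^h\|_2+\|hSU^h\|_2\le\Xi_1h^\gamma+\Xi_2h$ for all $0<h\le1$. Then every member of the family satisfies, for $KR\ge1$,
$$
\|f_{[K]}\|_{L^2(|x|\ge R)}\lesssim\Xi_1(KR)^{-\gamma}+(\Xi_2+\epsilon t^{\sigma+\delta})(KR)^{-1}.
$$

*Proof.* We first show that each member with $h>0$ satisfies
$$
K\|xf_{[K]}\|_2\lesssim\|SU\|_2+\epsilon t^{\sigma+\delta}. \tag{6.2}
$$
By (2.4), (2.6) and (4.2), for every $K$,
$$
K\|xF_K\|_2\lesssim\|SU\|_2+\epsilon t^{1/2+\delta}K^{1-s}. \tag{6.3}
$$
Since $s>3/2$, this proves (6.2) for $K>t$.

Let $K\le t$. Scaling gives $Sv=SU+Q^\sharp(SU)U+Q^\sharp(U)SU+\widetilde Q^\sharp(U)U$. Hence $\|P_KSv\|_2\lesssim\|SU\|_2+\epsilon t^\delta$. The two cubic terms in (6.1) have $L^2$ norm $O(\mathcal A^2\|U\|_{H^{3/2}})=O(\epsilon t^{\delta-1})$.

It remains to estimate $Q(\ell)U_K$, which vanishes unless $K\ge2^{-12}$. As a bilinear expression in $a$ and $U_K$ it has a smooth symbol, so
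$$
|Q(\ell)U_K|\lesssim K(\Phi_1*|a|)U_K^*.
$$
Split $F_K$ at $|x|=2ct$. Using (2.3) for the inner part and (6.3) for the outer part, we get
$$
K\|U_K^*\|_{L^2(|x|\le ct)}\lesssim t^{-1}\big(\|SU\|_2+\epsilon t^{1/2+\delta}\big).
$$
On $|x|\le ct$ we combine this with $\|a\|_\infty\lesssim\epsilon t^{-1/2}$. On $|x|\ge ct$ we use Lemma 4(b) and $K\|U_K\|_\infty\le t^{-1/2}$. The result is
$$
t\|Q(\ell)U_K\|_2\lesssim\|SU\|_2+\epsilon t^{\sigma+\delta}.
$$
Now (2.4) gives (6.2).

Consider the member with parameter $h_0\in[0,1]$, and put $h=\max(h_0,(KR)^{-1})$. By (2.6) and integration in the parameter,
$$
\|f_{[K]}^{h_0}-f_{[K]}^h\|_2\lesssim\|U^{h_0}-U^h\|_2\lesssim\Xi_1(KR)^{-\gamma}+\Xi_2(KR)^{-1}.
$$
By (6.2),
$$
\|f_{[K]}^h\|_{L^2(|x|\ge R)}\lesssim(KR)^{-1}\big(\Xi_1h^{\gamma-1}+\Xi_2+\epsilon t^{\sigma+\delta}\big).
$$
Since $h^{\gamma-1}\le(KR)^{1-\gamma}$, the lemma follows. ∎

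Lemma 7 and (5.6) give
$$
\|f_{[K]}\|_{L^2(|x|\ge R)}\lesssim\epsilon t^{\sigma+3\delta}\langle KR\rangle^{-\gamma}. \tag{6.4}
$$
Apply Cauchy–Schwarz on $|x|\le K^{s/\gamma-1}$, using the bound for $\|f_{[K]}\|_2$, and on the dyadic shells outside, using (6.4). This gives
$$
\|f_{[K]}\|_1\lesssim\epsilon t^{\sigma+3\delta}K^{-5/4-\mu}. \tag{6.5}
$$

The loss $t^\sigma$ in (6.4) is too large when $\gamma$ is near $1/2$. The next lemma moves this loss from $h^\gamma$ to $h$, which makes the conditions on $\gamma$ and $\sigma$ independent.

**Lemma 8.** We have $\|h\partial_hU^h\|_2+\|hSU^h\|_2\lessapprox\epsilon(h^\gamma+ht^\sigma)$.

*Proof.* By (5.5), and by (5.1) for times below $t_0$, it suffices to prove this bound for $\mathcal I[m](t)$.

As in (5.1), the terms with $K>t^\kappa$ contribute at most $C\epsilon h^\gamma t^{\sigma+2\delta-\kappa(s-1)}$. This is $O(\epsilon h^\gamma)$ by (2.1). For $K\le t^\kappa$, split the norm $\|m_A^*U_K^*\|_2$ at $|x|=R_A:=100\,t^\kappa(t+A^{-1})$.

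*The outer region.* We have $\|P_K(U-v)\|_2\lessapprox\epsilon t^{-1/2}$. By (2.3), the part of $f_K$ in $|x|\le t$ contributes $O(\epsilon t^{-1})$ to $\|v_K\|_{L^2(|x|\ge R_A/2)}$. The rest of $f_K$ is controlled by (6.4). Hence
$$
\|U_K^*\|_{L^2(|x|\ge R_A)}\lessapprox t^{\sigma-1/2}.
$$
Placing $m_A^*$ in $L^\infty$, the outer region contributes $\tilde O(\epsilon h^\gamma t^{2\sigma-1/2})$, and $2\sigma<1/2$.

*The inner region.* By (3.1), $m(0)=hx\partial_xg$ with $g$ admissible. Split $m_A(0)$ at $|x|=4R_A$. Lemma 4(a) controls the inner part. The outer part is controlled by (2.3) and $AR_A\ge t^\kappa$. Thus
$$
\|m_A^*\|_{L^2(|x|\le R_A)}\lesssim\epsilon A^{-\sigma}\big(h(AR_A)^{1/2}+h^\gamma t^{-1}\big).
$$
Placing $U_K^*$ in $L^\infty$ and using (4.1), the inner region contributes
$$
\lessapprox\epsilon(h+h^\gamma t^{-1})\sum_{A\le1}A^{-\sigma}\min(1,At)^{1/2}\lessapprox\epsilon(ht^\sigma+h^\gamma).\qquad∎
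$$

For $K\lesssim t^\kappa$ and $R\ge1$, Lemmas 7 and 8 give $\|f_K\|_{L^2(|x|\ge R)}\lessapprox\epsilon(R^{-\gamma}+t^\sigma R^{-1})$. Summing over dyadic shells, we obtain
$$
\int\min\Big(1,\frac{\langle x\rangle}{\sqrt t}\Big)|f_K(t,x)|\,dx\lessapprox\epsilon\big(t^{1/4-\gamma/2}+t^{\sigma-1/4}\big)\lesssim\epsilon t^{-\nu}. \tag{6.6}
$$

**Lemma 9.** For $K\lesssim t^\kappa$ and all $x,y$,
$$
v_K(t,x-y)=\Psi(t,x)\,e^{-iy\xi_x}\hat f_K(t,\xi_x)+\tilde O(\epsilon\langle y\rangle t^{-1/2-\nu}). \tag{6.7}
$$
Moreover $|\hat f_K|\lessapprox\epsilon^{2/3}$, and $|\hat f_K(\xi)-\hat f_K(\xi')|\lessapprox\epsilon t^{-\nu}$ whenever $|\xi-\xi'|\lessapprox t^{-1/2}$.

*Proof.* In (2.2) take $n=1$ on the support of $\varphi_K$. The phase of $\Psi$ has first $x$-derivative $\xi_x$, and second derivative $\tilde O(t^{-1})$ where $|\xi_x|\lesssim t^\kappa$. Taylor's formula for $|y|\le\sqrt t$, and the first bound in (2.2) otherwise, give
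$$
|k(t,x-y)-\Psi(t,x)n(\xi_x)e^{-iy\xi_x}|\lessapprox t^{-1/2}\min(1,\langle y\rangle/\sqrt t).
$$
Integrate this against a translate of $f_K$ and use (6.6). This proves (6.7). The bound on $\hat f_K$ follows from (6.7), (6.1) and (4.1). The last claim follows directly from (6.6). ∎

## 7. The asymptotic equation

Fix $\xi$ with $|\xi|\ge2^{-22}$, and put
$$
V=\Lambda'(\xi),\qquad b=\xi\chi(0,\xi),\qquad t_\xi=\max(t_0,|\xi|^{1/\kappa}).
$$
In this section all times lie in $[t_\xi,T_*]$. We call a function $\mathcal R(t)$ *acceptable* if $\int_T^{2T}|\mathcal R|\,dt\lesssim\epsilon T^{C\kappa-\nu}$ for all $T\ge t_\xi$, with $C$ absolute.

**Proposition 10.** There is a function $Z(t)$ such that
$$
Z=e^{-i\vartheta(t,\xi)}\hat f(t,\xi)+\tilde O(\epsilon t^{-\nu})
$$
and $\partial_tZ-i\beta(\xi)t^{-1}|Z|^2Z$ is acceptable.

*Proof.* **Step 1: the packet.** Fix a real function $\zeta$ with $\zeta(0)=1$ and $\hat\zeta\in C_c^\infty(-1,1)$. Put
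$$
p=e^{-it\Lambda}\big[e^{ix\xi}\zeta(x/\sqrt t)\big],\qquad\Pi=\Big\langle\frac{x-Vt}{\sqrt t}\Big\rangle^{-J}.
$$
Taylor expansion of $\Lambda$ at $\xi$ gives
$$
L=L_0+in_\xi(D)(D-\xi)^2,\qquad L_0=\partial_t+V\partial_x+i(\Lambda(\xi)-V\xi).
$$
The function $tLp$ has the same form as $p$, with $\zeta(y)$ replaced by $-y\zeta'(y)/2$. The derivatives of $\Lambda$ of order at least two are bounded near $\xi$, uniformly in $\xi$. Integration by parts therefore gives
$$
|(D-\xi)^jp|\lesssim t^{-j/2}\Pi\quad(j\le2),\qquad|L_0p|\lesssim t^{-1}\Pi.
$$
By (6.6),
$$
\langle v,p\rangle=\hat f(t,\xi)+\tilde O(\epsilon t^{-\nu}),\qquad|\langle v,Lp\rangle|\lessapprox\epsilon t^{-1-\nu}. \tag{7.1}
$$

**Step 2: the phase.** Define the real function
$$
\Theta(t,x)=\frac b\pi\operatorname{Re}\int|\alpha|^{1/2}\hat\ell_0(\alpha)\,\frac{e^{i(x\alpha-t\Lambda(\alpha))}-1}{i(V\alpha-\Lambda(\alpha))}\,d\alpha .
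$$
Then $(\partial_t+V\partial_x)\Theta=ba$ and $\Theta(t,Vt)=\vartheta(t,\xi)$. Also $\partial_x\Theta=2b\operatorname{Re}n(D)\ell$, where
$$
n(\alpha)=\frac{|\alpha|^{1/2}}{V-\operatorname{sgn}(\alpha)|\alpha|^{1/2}}.
$$
Since $|V|\ge16c$, Lemma 4(b) applies to both $a$ and $\partial_x\Theta$. Put
$$
\rho=e^{i(\Theta-\vartheta)}-1,\qquad\mathbf a_j=\Phi_1*|\partial_x^ja|+|\partial_x^{j+1}\Theta|\quad(j=0,1).
$$
For $|x-Vt|\le ct$ we have $|\rho|\le|x-Vt|^{1/2}\|\partial_x\Theta\|_{L^2(|x|\ge ct)}$. Lemma 4(b) and Cauchy–Schwarz now give
$$
\begin{gathered}
\int\mathbf a_0^2\Pi\,dx\lessapprox\epsilon^2t^{-1/2-2\nu},\qquad\int\mathbf a_0\Pi\,dx\lessapprox\epsilon t^{-\nu},\\
\int|\rho|\Pi\,dx\lessapprox\epsilon t^{1/2-\nu},\qquad\int_T^{2T}\!\!\int\mathbf a_1\Pi\,dx\,dt\lesssim\epsilon T^{C\kappa+1/2-2\nu}.
\end{gathered} \tag{7.2}
$$
Here the points at distance $\gtrsim t$ from the ray $x=Vt$ are negligible, by the $H^2$ bound in Lemma 4(b) and the decay of $\Pi$ and $\Phi_1$. It follows that
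$$
\mathcal R_0:=t^{-1/2}\int\big(\mathbf a_1+\mathbf a_0^2+t^{-1/2}\mathbf a_0+t^{-1}|\rho|\big)\Pi\,dx
$$
is acceptable.

Let $\psi$ be the multiplier with symbol $\psi(\eta)=\varphi(8(\eta-\xi)/\xi)$, so that $\psi p=p$. Define
$$
\tilde p=e^{i\Theta}p,\qquad Z=\langle\psi v,\tilde p\rangle .
$$
Since $\|v\|_\infty\lesssim t^{-1/2}$, the first assertion follows from (7.1) and (7.2). Because $ba$ is real,
$$
\partial_tZ=\langle\psi v,(L-iba)\tilde p\rangle+\langle\psi Q(\ell)v-iba\,\psi v,\tilde p\rangle+\langle\psi\,\mathcal C,\tilde p\rangle, \tag{7.3}
$$
where $\mathcal C=Lv-Q(\ell)v$.

**Step 3: the first term of (7.3).** The transport equation for $\Theta$ gives
$$
e^{-i\vartheta}(L-iba)\tilde p=Lp+\rho L_0p+in_\xi(D)(D-\xi)^2(\rho p).
$$
We have $|\partial_x\rho|\le\mathbf a_0$ and $|\partial_x^2\rho|\le\mathbf a_1+\mathbf a_0^2$. The multiplier $n_\xi(D)\psi$ is bounded on $L^\infty$, uniformly in $\xi$. So the first term is $O(|\langle v,Lp\rangle|+\mathcal R_0)$, which is acceptable.

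**Step 4: the second term.** As a bilinear expression in $(a,v)$, the function $\psi Q(\ell)v-iba\,\psi v$ has symbol
$$
i\varphi(2^{40}\alpha)\big[\eta\chi(\alpha,\eta)\psi(\alpha+\eta)-b\psi(\eta)\big].
$$
This symbol is smooth and vanishes at $(\alpha,\eta)=(0,\xi)$. By Taylor's formula it equals $\alpha d_1+(\alpha+\eta-\xi)d_2$. We may take $d_1,d_2$ supported in a ball of radius $O(|\xi|)$, with derivatives of every order $O(|\xi|)$. Their kernels are then $\tilde O(\langle y_1\rangle^{-J}\langle y_2\rangle^{-J})$.

The factor $\alpha$ differentiates $a$. The factor $\alpha+\eta-\xi$ acts as $D-\xi$ on the output, and we move it onto $\tilde p$. Since $|(D-\xi)\tilde p|\lesssim(\mathbf a_0+t^{-1/2})\Pi$, the second term is $\tilde O(\mathcal R_0)$.

**Step 5: the third term.** By (6.1),
$$
\mathcal C=\mathcal C_0(U)+Q^\sharp(Q(\ell)U)U+[Q^\sharp(U),Q(\ell)]U,
$$
where
$$
\mathcal C_0(z)=Q^\sharp(Q(z)z)z+Q^\sharp(z)Q(z)z .
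$$
After applying $\psi$, all inputs have frequency $O(|\xi|)$. The functions $U$, $v$ and all outputs of $Q$ are high. So each term is a trilinear expression in $a,U,\bar U$ with a smooth symbol and a kernel $\tilde O(\prod_j\langle y_j\rangle^{-J})$.

The terms containing $\ell$ are therefore pointwise $\tilde O(t^{-1}\mathbf a_0)$, and they contribute $\tilde O(\mathcal R_0)$. Replacing $\mathcal C_0(U)$ by $\mathcal C_0(v)$ costs $\tilde O(\mathcal A^4t^{1/2})$. Replacing $\tilde p$ by $e^{i\vartheta}p$ costs $\tilde O(\mathcal R_0)$. It remains to evaluate $e^{-i\vartheta}\langle\psi\,\mathcal C_0(v),p\rangle$.

By the decay of $\Pi$, we may restrict to $|x-Vt|\le t^{1/2+\kappa}$. There $|\xi_x-\xi|\lessapprox t^{-1/2}$ and $\psi(\xi_x)=1$. Put $\mathbf v=\Psi(t,x)\hat f(t,\xi_x)$. Inside the kernel, (6.7) lets us replace each input $v(x-y)$ by the plane wave $\mathbf ve^{-iy\xi_x}$. The total pointwise error is $\tilde O(\epsilon t^{-3/2-\nu})$.

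On a plane wave of frequency $\eta$, the form $\mathcal C_0$ produces the frequencies $3\eta$, $\eta$ and $-\eta$. For $\eta=\xi_x$, the multiplier $\psi$ retains only $\eta$. Since $q(-\eta,\eta)=0$, the coefficient of this frequency is
$$
\frac{iq(-\eta,2\eta)\,q(\eta,\eta)}{\Omega_-(-\eta,2\eta)}=i(1+\sqrt2)|\eta|^{3/2}\chi(\eta,\eta)\chi(-\eta,2\eta),
$$
multiplied by $|\mathbf v|^2\mathbf v$. Now $|\Psi|^2=2|\xi_x|^{1/2}/(3\pi t)$. By Lemma 9, $\hat f(\xi_x)=\hat f(\xi)+\tilde O(\epsilon t^{-\nu})$ and $\mathbf v=\psi v+\tilde O(\epsilon t^{-1/2-\nu})$. Hence, in this region,
$$
\psi\,\mathcal C_0(v)=i\beta(\xi)t^{-1}|\hat f(t,\xi)|^2\,\psi v+\tilde O(\epsilon t^{-3/2-\nu}).
$$
Pair with $p$, and use $\|p\|_1\lesssim t^{1/2}$, (7.1) and the first assertion. The third term equals $i\beta(\xi)t^{-1}|Z|^2Z$ up to an acceptable error. ∎

## 8. Proof of Theorem 1

### 8.1. Closing the bootstrap

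For $t\le t_0$, the bound $\mathcal A\lesssim\epsilon$ follows from (4.2), $s>3/2$ and Lemma 4(a). Let $t\ge t_0$. We claim that
$$
|\hat f(t,\xi)|\lesssim\epsilon\langle\xi\rangle^{-5/4-\delta}\qquad\text{for }|\xi|\le2t^\kappa. \tag{8.1}
$$
For $t\le t_\xi$ this follows from (6.5) and (2.1). For $|\xi|<2^{-22}$ the value $\hat f(t,\xi)$ does not depend on $t$, so (6.5) at time $t_0$ suffices. In the remaining case, Proposition 10 and the fact that $\beta$ is real give
$$
|\hat f(t,\xi)|\le|\hat f(t_\xi,\xi)|+C\epsilon t_\xi^{-\nu/2}.
$$
Since $t_\xi^{-\nu/2}\lesssim\langle\xi\rangle^{-5}$, this proves (8.1).

By (6.7) and (8.1),
$$
\sum_{K\le t^\kappa}K\|v_K\|_\infty\lesssim\epsilon t^{-1/2}.
$$
By (2.2), (6.5) and (2.1),
$$
\sum_{K>t^\kappa}K\|e^{-it\Lambda}f_{[K]}\|_\infty\lesssim\epsilon t^{-1/2+\sigma+3\delta-\kappa\mu}\le\epsilon t^{-1/2-\delta}. \tag{8.2}
$$
By (2.6),
$$
\sum_{K\le t}K\|P_K(v-U)\|_\infty\lesssim t^{1/2}\mathcal A^2\le\epsilon^{4/3}t^{-1/2}.
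$$
Together with Lemma 4(a), these bounds give $\mathcal A(t)\lesssim\epsilon\langle t\rangle^{-1/2}$ for every member of the family. This closes the bootstrap. The solution is global, and Lemma 5 gives the rest of (1.4).

### 8.2. Asymptotics

Let $|\xi|\ge2^{-22}$. By Proposition 10, $|Z|^2$ converges to a limit $\omega$ at the rate $O(\epsilon^2t^{-\nu/2})$. It follows that $Ze^{-i\beta\omega\log t}$ converges to a limit $W(\xi)$ with $|W|^2=\omega$. Since $|\beta(\xi)|\lesssim t^{2\kappa}$ and $\nu\ge10\kappa$, we obtain, for $t\ge t_0$ and $|\xi|\le t^\kappa$,
$$
\hat f(t,\xi)=W(\xi)\,e^{i\vartheta(t,\xi)+i\beta(\xi)|W(\xi)|^2\log t}+O(\epsilon t^{-3\kappa}). \tag{8.3}
$$
For $|\xi|<2^{-22}$ this holds with $W=\hat U_0$, because $\vartheta=\beta=0$ there. The bound on $W$ follows from (8.1).

By (6.1) and (8.2), $U=\sum_{K\le t^\kappa}v_K+O(\epsilon t^{-1/2-\delta})$. If $|\xi_x|\le t^\kappa/2$, then (1.5) follows from (6.7) and (8.3). Otherwise, (6.7), (8.1) and the bound on $W$ show that both $U$ and the main term of (1.5) are $O(\epsilon t^{-1/2-\delta})$. For $1\le t\le t_0$, (1.5) is trivial.

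### 8.3. Rough data and uniqueness

Let $U,U'\in C([0,T];H^s)$ be solutions with the same $\ell$, both with small control norm. Put $w=U'-U$ and $z=w+Q^\sharp(w)U'$, so that $\|z\|_2\sim\|w\|_2$. Since $\mathcal Lw=\mathcal LU'=Q(w)U'$,
$$
\mathcal Lz=Q^\sharp(Lw)U'+[Q^\sharp(w),Q(u)]U'+Q^\sharp(w)Q(w)U'.
$$
The first two terms are $O(\|w\|_2)$ in $L^2$, as in Lemma 6(a). For the third, Bernstein's inequality and $s-1>1/2$ give
$$
\|Q^\sharp(w)Q(w)U'\|_2\lesssim\|w\|_2\|Q(w)U'\|_{H^{s-1}}\lesssim\|w\|_2\|w\|_{H^s}\|U'\|_{H^s}.
$$
We have $z\in C_tH^1$ and $Lz\in L^\infty_tL^2$, which justifies the computation in Lemma 5 with $r=0$. Hence
$$
\sup_{[0,T]}\|U'-U\|_2\le C\|U'(0)-U(0)\|_2, \tag{8.4}
$$
where $C$ depends on $T$ and on the $H^s$ norms of $U$ and $U'$.

Now let $U_0$ satisfy only (3.2). The smooth data $\varphi(D/n)U_0$ satisfy (3.2) uniformly in $n$. Their solutions $U^{(n)}$ are global, obey (1.4) and (1.5) uniformly, and are Cauchy in $C([0,T];L^2)$ by (8.4).

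To control high frequencies, split the data at frequency $M$. Evolve the two pieces by the linear equation $Lz=Q(u^{(n)})z$. Lemma 5 with $r=s+1$ and $r=s$ gives
$$
\sup_{[0,T]}\|(1-\varphi(D/K))U^{(n)}\|_{H^s}\lesssim_T\epsilon M/K+\|(1-\varphi(D/M))U_0\|_{H^s},
$$
uniformly in $n$. Thus $U^{(n)}$ converges in $C([0,T];H^s)$, for every $T$, to a solution satisfying (1.4). For each fixed $\xi$, pass to a subsequence along which $W^{(n)}(\xi)$ converges. This gives (1.5) on the ray $x=t\Lambda'(\xi)$, with the same constant.

Finally, let $U'$ be another solution in $C_tH^s$ with the same data. By continuity and $s>3/2$, its control norm is small near any time at which $U'=U$. So (8.4) shows that the closed set of such times extends forward from each of its points, and $U'=U$. ∎

## 9. Proof of Proposition 3

(a) If $\hat u_0$ is supported in $|\xi|\le2^{-50}$, the solution is $u=e^{-it\Lambda}u_0$. For $z_0\in L^2$ and any interval $I$, stationary phase and density give
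$$
\lim_{t\to\infty}\int_{x/t\in I}|e^{-it\Lambda}z_0|^2\,dx=\frac1{2\pi}\int_{\Lambda'(\xi)\in I}|\hat z_0|^2\,d\xi .
$$
Apply this to $z_0=|D|^{1/2}u_0$. If $\||D|^{1/2}u(t)\|_\infty\lesssim t^{-1/2}$, the left side is $O(|I|)$. This forces $|\xi|^{3/4}\hat u_0\in L^\infty$.

For $\gamma=1/2$, take an unbounded function $\hat u_0\in H^{1/2}$ supported in $[2^{-52},2^{-51}]$. Interpolation between $L^2$ and $H^1$ gives $\|E_hu_0-u_0\|_2\lesssim h^{1/2}$.

For $1/4<\sigma<1/2$, take $\hat u_0=|\xi|^{-1/2-\sigma}\varphi(2^{51}\xi)$. Then $u_0,\ x\partial_xu_0\in Y$.

In both cases small multiples of $u_0$ satisfy (1.3), for any given $s$, while $|\xi|^{3/4}\hat u_0\notin L^\infty$.

(b) Take $\hat u_0=\epsilon|\xi|^{-1/2-\sigma}\varphi(\xi)$. It satisfies (1.3) with $\gamma=1$ and any $s$, up to a constant factor. With $\omega=\frac32\alpha-|\alpha|^{3/2}$,
$$
\vartheta(t,1)=\frac\epsilon\pi\int\frac{\sin t\omega}{\omega}\,|\alpha|^{-\sigma}\varphi(2^{50}\alpha)\,d\alpha .
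$$
In the variable $\omega$, the density is compactly supported and equals $(3/2)^{\sigma-1}|\omega|^{-\sigma}+O(|\omega|^{1/2-\sigma})$ near $0$. Hence $\vartheta(t,1)=c_\sigma\epsilon t^\sigma+O(\epsilon)$, where
$$
c_\sigma=\frac2\pi\Big(\frac32\Big)^{\sigma-1}\int_0^\infty\frac{\sin\omega}{\omega^{1+\sigma}}\,d\omega>0 .
$$

It remains to show that $W(1)\neq0$. By Proposition 10 and (7.1), $|W(1)|=|\langle v(T),p(T)\rangle|+O(\epsilon T^{-\nu/2})$. For fixed $T$, we have $v(T)=e^{-iT\Lambda}U_0+O_T(\epsilon^2)$ in $L^2$. Also $\langle e^{-iT\Lambda}U_0,p(T)\rangle\to\hat U_0(1)=\epsilon$ as $T\to\infty$. Choosing $T$ large and then $\epsilon$ small gives $|W(1)|\ge\epsilon/2$. ∎

## References

[1] A. D. Ionescu, F. Pusateri, *Global analysis of a model for capillary water waves in two dimensions*, Comm. Pure Appl. Math. 69 (2016); arXiv:1406.6042.

[2] A. D. Ionescu, F. Pusateri, *Global regularity for 2D water waves with surface tension*, Mem. Amer. Math. Soc. 256 (2018), no. 1227; arXiv:1408.4428.

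[3] M. Ifrim, D. Tataru, *The lifespan of small data solutions in two dimensional capillary water waves*, Arch. Ration. Mech. Anal. 225 (2017); arXiv:1406.5471.

[4] L. Wan, *Low regularity well-posedness for two-dimensional deep water waves*, arXiv:2410.05201.

[5] A. Ai, M. Ifrim, D. Tataru, *Two-dimensional gravity waves at low regularity II: Global solutions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 39 (2022).

[6] X. Wang, *Global infinite energy solutions for the 2D gravity water waves system*, Comm. Pure Appl. Math. 71 (2018).

[7] N. Hayashi, P. I. Naumkin, *Asymptotics for large time of solutions to the nonlinear Schrödinger and Hartree equations*, Amer. J. Math. 120 (1998).

[8] J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).

[9] J. K. Hunter, M. Ifrim, D. Tataru, T. K. Wong, *Long time solutions for a Burgers–Hilbert equation via a modified energy method*, Proc. Amer. Math. Soc. 143 (2015).

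[10] M. Ifrim, D. Tataru, *Testing by wave packets and modified scattering in nonlinear dispersive pde's*, arXiv:2204.13285.

[11] L. Tartar, *Interpolation non linéaire et régularité*, J. Funct. Anal. 9 (1972).

[12] J. L. Bona, R. Smith, *The initial-value problem for the Korteweg–de Vries equation*, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).

[13] J. D. Dollard, *Asymptotic convergence and the Coulomb interaction*, J. Math. Phys. 5 (1964).
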